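\documentclass{article}

\usepackage{a4,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\one}{\bar{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{When supernilpotence prevents dualizability}
\author{Claude}
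\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Bentz and Mayr, a non-abelian supernilpotent congruence makes a finite nilpotent Mal'cev algebra inherently non-dualizable. We drop the nilpotence, weaken the Mal'cev term to a Taylor term, and allow the congruence to occur anywhere in the generated variety. This follows from a theorem on arbitrary finite algebras.

The Taylor term cannot be omitted: there is a dualizable, non-abelian, supernilpotent groupoid with five elements. The converse that Bentz and Mayr asked about fails as well: there is an inherently non-dualizable nilpotent Mal'cev algebra of order twelve whose variety has only abelian supernilpotent congruences. In fact, every finitely generated, residually large, congruence modular variety contains an inherently non-dualizable algebra.
\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 08C20, 08A05, 08A40, 08B10, 08B26.
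\end{abstract}

\section{Introduction}

A finite algebra $\A$ is \emph{dualizable} if the quasi-variety $\ISP(\A)$ admits a natural duality based on $\A$, in the way that Boolean algebras admit Stone duality~\cite{CD}. It is \emph{inherently non-dualizable} if it does not embed into any dualizable finite algebra.

Clark and Davey~\cite[p.~291]{CD} asked which finite Mal'cev algebras are dualizable. On the positive side, Kearnes and Szendrei~\cite{KS:DAPT} proved dualizability for algebras that have a cube term and satisfy their split centralizer condition. This covers the finite abelian Mal'cev algebras, which were also treated by Gillibert~\cite{Gi}. Moore~\cite{Mo} showed that a cube term is necessary in congruence modular varieties.

On the negative side, nilpotence was recognized as an obstacle for rings by Szab\'o~\cite{Sz}, for groups by Quackenbush and Szab\'o~\cite{QS}, and for semigroups by Jackson~\cite{Ja}. The most general commutator theoretic result known to us is due to Bentz and Mayr~\cite[Theorems 1.1 and 3.1]{BM}: if $\A$ is finite and \emph{nilpotent}, lies in a \emph{congruence modular} variety, and has a non-abelian supernilpotent congruence, then $\A$ is inherently non-dualizable.

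Our main theorem needs neither of the two emphasized hypotheses. We write $\V(\A)$ for the variety generated by $\A$. Recall that an algebra has a \emph{Taylor term} if and only if its variety satisfies some non-trivial idempotent Mal'cev condition. Signatures may be infinite throughout.

\begin{thm}\label{th:main}
Let $\A$ be a finite algebra. Assume that some algebra in $\V(\A)$ has a Taylor term and a non-abelian supernilpotent congruence. Then $\A$ is inherently non-dualizable.
\end{thm}

For example, the following are inherently non-dualizable:
\begin{enumerate}
\item every finite algebra with a Taylor term and a non-abelian supernilpotent congruence, and every finite algebra that maps homomorphically onto such an algebra;
\item every finite loop, quasigroup or non-associative ring whose variety contains a non-abelian nilpotent algebra of prime power order (by~\cite[Lemma 7.6]{AM});
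\item every expansion by constants of a finite group that has a quotient with non-abelian Fitting subgroup (by~\cite[Lemma 3.6]{Ma}).
\end{enumerate}
The groups $\mathrm{SL}(2,3)$ and $\Z_3^2\rtimes Q_8$ (with faithful action), expanded by all constants, belong to the last class. They are not nilpotent and have no proper subalgebras, so the theorem of~\cite{BM} does not apply to them.

Section~\ref{sec:prelim} collects the tools on higher commutators and minimal sets. In Section~\ref{sec:proof} we derive Theorem~\ref{th:main} from a result that involves no Mal'cev condition at all (Theorem~\ref{th:gen}): it suffices that a finite member of $\V(\A)$ has a supernilpotent congruence $\beta$ for which $[\beta,\beta]$ is not strongly solvable. From~\cite{BM}, which builds on~\cite{Sz}, we take the coordinates indexed by a cube and the idea of excluding a ghost element by a parity condition. We place these cubes on the vertices of the honeycomb graph. The parity condition then amounts to counting edges in two ways, and no normal form for the polynomials of a nilpotent algebra is needed.

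Two further improvements suggest themselves, and we disprove both. The first is to delete the Taylor term from Theorem~\ref{th:main}. Section~\ref{sec:dual} gives a counterexample with five elements. So the class of idempotent Mal'cev conditions covered by the theorem is as large as possible.

The second is a converse. Bentz and Mayr~\cite[Problem 6.2]{BM} asked whether a finite nilpotent algebra is dualizable whenever all supernilpotent congruences of its subalgebras are abelian. In Section~\ref{sec:converse} we show that such an algebra can be inherently non-dualizable, even if it is a Mal'cev algebra of finite type and the hypothesis holds in its whole variety. We also prove that if $\V(\A)$ is congruence modular and residually large, then some quotient of a subalgebra of $\A^3$ is inherently non-dualizable. In particular, for a finite nilpotent Mal'cev algebra $\A$, all finite members of $\V(\A)$ are dualizable if and only if $\A$ is abelian. The dualizability of nilpotent algebras of finite type is also the subject of Meredith's thesis~\cite{Me}, which we have not seen and which may overlap with Section~\ref{sec:converse}.

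\section{Supernilpotence and minimal sets}\label{sec:prelim}

Let $\Pol_n(\C)$ be the set of $n$-ary polynomial operations of an algebra $\C$. We write $\one$ for the top vertex $(1,\dots,1)$ of $\{0,1\}^k$, for any $k$. Congruences are applied to tuples componentwise.

\begin{de}[cf.~\cite{Bu,AM}]
Let $k\geq 2$, and let $\alpha_1,\dots,\alpha_k,\delta$ be congruences of $\C$. An \emph{$(\alpha_1,\dots,\alpha_k)$-cube} is a function
\[ F\colon\{0,1\}^k\to C,\quad s\mapsto p(a_1^{s_1},\dots,a_k^{s_k}), \]
where $p$ is a polynomial of $\C$ and $a_i^0\equiv_{\alpha_i}a_i^1$ are tuples over $C$. The \emph{term condition} $\TC(\alpha_1,\dots,\alpha_k;\delta)$ holds if every such cube with
\[ F(s,0)\equiv_\delta F(s,1)\quad\text{for all } s\in\{0,1\}^{k-1}\setminus\{\one\} \]
also satisfies $F(\one,0)\equiv_\delta F(\one,1)$. The \emph{commutator} $[\alpha_1,\dots,\alpha_k]$ is the least $\delta$ for which it holds. A congruence $\alpha$ is \emph{$n$-supernilpotent} if $[\alpha,\dots,\alpha]=0$ with $n+1$ entries. It is \emph{supernilpotent} if this holds for some $n$, and \emph{abelian} if it holds for $n=1$.
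\end{de}

The $(\alpha_1,\dots,\alpha_k)$-cubes are closed under pointwise application of polynomials. If $\alpha_1,\dots,\alpha_k\leq\alpha$, then the values of a cube lie in a single $\alpha$-class. The definition also gives
\begin{equation}\label{eq:ineq}
[\beta,\alpha_1,\dots,\alpha_k]\leq[\alpha_1,\dots,\alpha_k]\leq\alpha_1\wedge\dots\wedge\alpha_k.
\end{equation}

\begin{de}
A cube $F$ is a \emph{$\delta$-corner} if some $\delta$-class contains $F(s)$ for all $s\neq\one$ but does not contain $F(\one)$.

A non-empty subset $K$ of an $\alpha$-class is a \emph{Mal'cev set for $\alpha$} if
\begin{enumerate}
\item some $\eps\in\Pol_1(\C)$ maps this $\alpha$-class into $K$ and fixes $K$ pointwise, and
\item some $m\in\Pol_3(\C)$ maps $K^3$ into $K$ and satisfies $m(x,y,y)=m(y,y,x)=x$ for all $x,y\in K$.
\end{enumerate}
A cube is \emph{in $K$} if all its values are.
\end{de}

If $\TC(\alpha_1,\dots,\alpha_k;\delta)$ holds, then no $(\alpha_1,\dots,\alpha_k)$-cube is a $\delta$-corner. The $0$-corners correspond to the higher dimensional snags of~\cite{KS:SN}.

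The next three lemmas are local versions of familiar facts on Mal'cev algebras (compare~\cite{AM,Op} and \cite[Section 2]{BM}). In all three, $K$ is a Mal'cev set with polynomial $m$, and $o\in K$. For $x,y\in K$ we put $x+y:=m(x,o,y)$, so that $o$ is a neutral element.

\begin{lem}\label{le:two}
Assume that no $(\beta_1,\dots,\beta_n)$-cube in $K$ is a $\delta$-corner. If two $(\beta_1,\dots,\beta_n)$-cubes $F,G$ in $K$ agree at all $s\neq\one$, then $F(\one)\equiv_\delta G(\one)$.
\end{lem}

\begin{proof}
The cube $s\mapsto m(F(s),G(s),G(\one))$ has value $F(\one)$ at $\one$ and value $G(\one)$ elsewhere.
\end{proof}

\begin{lem}\label{le:norm}
Let $Z_1,\dots,Z_k$ be sets of tuples with base points $z_i^0\in Z_i$, and let $p$ be a polynomial that maps $Z:=Z_1\times\dots\times Z_k$ into $K$. Then there is a polynomial $q$ that maps $Z$ into $K$ and has the following properties for all $z\in Z$ and all congruences $\delta$.
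\begin{enumerate}
\item If $z_i=z_i^0$ for some $i$, then $q(z)=o$.
\item Let $R$ be the set of tuples obtained from $z$ by resetting one or more components to their base points. If $p(R)\subseteq o/\delta$, then $q(z)\equiv_\delta p(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $p_0:=p$ and
\[ p_i(z):=m\bigl(p_{i-1}(z),\,p_{i-1}(z_1,\dots,z_{i-1},z_i^0,z_{i+1},\dots,z_k),\,o\bigr). \]
By induction, $p_i$ maps $Z$ into $K$, and $p_i(z)=o$ whenever $z_j=z_j^0$ for some $j\leq i$. Under the hypothesis of (2), induction also gives $p_i(R)\subseteq o/\delta$ and $p_i(z)\equiv_\delta p(z)$. Take $q:=p_k$.
\end{proof}

\begin{lem}\label{le:monoid}
Assume that no $(\alpha_1,\alpha_1,\alpha_2,\dots,\alpha_k)$-cube in $K$ is a $\delta$-corner. Let $M$ be the set of all $c\in K$ for which the function with value $c$ at $\one$ and value $o$ elsewhere is an $(\alpha_1,\dots,\alpha_k)$-cube. Then $\langle M/\delta,+\rangle$ is a commutative monoid with zero $o/\delta$.
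\end{lem}

\begin{proof}
Clearly $M$ contains $o$ and is closed under $+$. For $c\in M$ define functions $F_c,G_c$ of $(s_0,\dots,s_k)\in\{0,1\}^{k+1}$ as follows: $F_c$ has value $c$ if $s_0s_2\cdots s_k=1$, and $G_c$ has value $c$ if $s_1s_2\cdots s_k=1$; all other values are $o$. These are $(\alpha_1,\alpha_1,\alpha_2,\dots,\alpha_k)$-cubes. For $a,b,c,d\in M$, the cubes
\[ (F_a+F_b)+(G_c+G_d)\quad\text{and}\quad (F_a+G_c)+(F_b+G_d) \]
agree at every $s\neq\one$, because there $F_a(s)=F_b(s)=o$ or $G_c(s)=G_d(s)=o$. Lemma~\ref{le:two} gives
\[ (a+b)+(c+d)\equiv_\delta(a+c)+(b+d). \]
Setting $a=d=o$ yields commutativity, and setting $b=o$ yields associativity.
\end{proof}

Mal'cev sets will be supplied by tame congruence theory~\cite{HM}. Each covering $\rho\prec\sigma$ of congruences of a finite algebra has a type in $\{\mathbf1,\dots,\mathbf5\}$, which is unchanged on factoring by a congruence below $\rho$. A congruence is \emph{strongly solvable} if all coverings below it have type $\mathbf 1$. We use the following facts.

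\begin{lem}[\cite{HM}]\label{le:tct}
Let $\C$ be finite, let $\rho\prec\sigma$, and let $U$ be a $\langle\rho,\sigma\rangle$-minimal set. Let $U_0$ be its body, that is, the union of those $\sigma|_U$-classes that are not $\rho|_U$-classes.
\begin{enumerate}
\item $U_0\neq\emptyset$, and $U=\eps(C)$ for an idempotent $\eps\in\Pol_1(\C)$. A unary polynomial that maps $U$ into $U$ either permutes $U$ or maps $\sigma|_U$ into $\rho$ \textup{(2.8, 2.11, 2.13)}.
\item If the type is $\mathbf2$, then some $m\in\Pol_3(\C)$ maps $U^3$ into $U$ and satisfies $m(x,y,y)=m(y,y,x)=x$ for all $x\in U$, $y\in U_0$ \textup{(4.20)}.
\item If the type is $\mathbf3$, $\mathbf4$ or $\mathbf5$, then there is $(a,b)\in\sigma\setminus\rho$ such that some polynomial restricts to a semilattice operation $\wedge$ on $\{a,b\}$ \textup{(4.15, 4.17)}.
\item If $\C$ has a Taylor term, then the type is not $\mathbf1$ \textup{(9.4, 9.6)}. If $\V(\C)$ is congruence modular, then the type is not $\mathbf1$ and $U_0=U$ \textup{(8.5)}.
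\end{enumerate}
\end{lem}

For the remaining two lemmas, let $\C$ be finite, let $\delta\leq\rho\prec\sigma$ with the covering of type $\mathbf2$, and let $U,U_0,\eps,m$ be as in Lemma~\ref{le:tct}.

\begin{lem}\label{le:corner}
Let $\alpha_1,\dots,\alpha_k\leq\alpha$ be congruences of $\C$. Assume that
\begin{enumerate}
\item $U_0$ is a union of $\alpha|_U$-classes, and
\item every congruence $\eta\geq\delta$ with $\TC(\alpha_1,\dots,\alpha_k;\eta)$ contains $\sigma$.
\end{enumerate}
Then there is an $\alpha|_U$-class $K$ that is a Mal'cev set for $\alpha$, and an $(\alpha_1,\dots,\alpha_k)$-cube in $K$ that is a $\delta$-corner.
\end{lem}

\begin{proof}
For $x,y\in U$ write $x\approx y$ if $x\equiv_\delta y$ or $x,y\notin U_0$. This is an equivalence relation, since $U_0$ is a union of $\delta|_U$-classes. Hence
\[ \eta:=\{(x,y)\in C^2 : \eps p(x)\approx\eps p(y)\text{ for all }p\in\Pol_1(\C)\} \]
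is a congruence above $\delta$. It does not contain $\sigma$, because $U_0$ contains a pair from $\sigma\setminus\rho$. By (2), some cube $F$ violates $\TC(\alpha_1,\dots,\alpha_k;\eta)$. For a suitable $p$, the cube $G:=\eps p\circ F$ therefore satisfies $G(s,0)\approx G(s,1)$ precisely for $s\neq\one$.

The values of $G$ lie in one $\alpha|_U$-class $K$, and at least one of them lies in $U_0$. So $K\subseteq U_0$ by (1). Thus $\eps$ and $m$ make $K$ a Mal'cev set for $\alpha$, and $G(s,0)\equiv_\delta G(s,1)$ precisely for $s\neq\one$. The cube
\[ (s,t)\mapsto m\bigl(G(s,t),G(s,0),G(\one,0)\bigr) \]
has top value $G(\one,1)$, and its other values are $\delta$-related to $G(\one,0)$. So it is a $\delta$-corner.
\end{proof}

The following proof adapts the argument on twin polynomials from~\cite[Section 2]{KS:SN}.

\begin{lem}\label{le:body}
Let $\alpha\geq\sigma$, and assume $\TC(\alpha,\dots,\alpha;\delta)$ with $n+1$ entries $\alpha$. Then $U_0$ is a union of $\alpha|_U$-classes.
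\end{lem}

\begin{proof}
Let $b\in U_0$, let $K:=U\cap b/\alpha$, and let $c\in K$. The polynomial $h(x):=m(c,b,x)$ maps $U$ into $U$ and $K$ into $K$.

Suppose that $x^0,x^1\in K$ and $h(x^0)\equiv_\delta h(x^1)$. With $c^0:=c$ and $c^1:=b$, consider the cube
\[ F(s_1,\dots,s_n,t):=m(c^{s_1},b,m(c^{s_2},b,\dots m(c^{s_n},b,x^t)\dots)). \]
We have $F(s,t)=h^j(x^t)$, where $j$ is the number of zeros in $s$. So $F(s,0)\equiv_\delta F(s,1)$ for $s\neq\one$, and the term condition gives $x^0\equiv_\delta x^1$.

Hence $h$ permutes $K/\delta$, and some power of $h$ is the identity on $K/\delta$. As $K$ contains a pair from $\sigma\setminus\rho$, it follows that $h$ does not map $\sigma|_U$ into $\rho$. By Lemma~\ref{le:tct}(1), $h$ permutes $U$. This permutation and its inverse preserve $\sigma|_U$ and $\rho|_U$, so $h(U_0)=U_0$. Thus $c=h(b)\in U_0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

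We will obtain Theorem~\ref{th:main} from the following statement on arbitrary finite algebras.

\begin{thm}\label{th:gen}
Let $\A$ be a finite algebra. Assume that some finite $\bS\in\V(\A)$ has a supernilpotent congruence $\beta$ such that $[\beta,\beta]$ is not strongly solvable. Then $\A$ is inherently non-dualizable.
\end{thm}

The only input from duality theory is the ghost element method.

\begin{lem}[{\cite[Lemma 5.2]{CDP}, see \cite[Lemma 3.2]{BM}}]\label{le:ghost}
Let $\B$ be finite, let $\D\leq\B^J$, let $D_0\subseteq D$ be infinite, and let $N\in\N$. Assume that for every homomorphism $\varphi\colon\D\to\B$, exactly one block of $\ker(\varphi|_{D_0})$ has more than $N$ elements. For $j\in J$ let $g(j)$ be the value of the $j$-th projection on its large block. If $g\notin D$, then $\B$ is not dualizable.
\end{lem}

The \emph{honeycomb} is the $3$-regular bipartite graph on $W:=W^+\cup W^-$, where $W^\pm:=\Z^2\times\{\pm\}$, in which $(i,j,+)$ is adjacent to
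\[ (i,j,-),\quad (i+1,j,-),\quad (i,j+1,-). \]
This is the graph of the hexagonal tiling of the plane. Let $\E$ be its set of edges, regarded as two-element sets, and fix $w_0\in W^+$. If $h$ is a finitely supported function from $\E$ to a commutative monoid, then
\begin{equation}\label{eq:count}
\sum_{w\in W^+}\ \sum_{E\ni w}h(E)=\sum_{E\in\E}h(E)=\sum_{w\in W^-}\ \sum_{E\ni w}h(E).
\end{equation}
So the sum $\sum_{E\ni w}h(E)$ cannot be non-zero for exactly one vertex $w$.

All our non-dualizability results go through the next lemma. The pigeonhole step in its proof is modelled on~\cite[Lemma 3.6]{BM}.

\begin{lem}\label{le:honey}
Let $\mathbf P$ be a subalgebra of a finite power of a finite algebra $\A$, and let $o,e\in P$ be distinct. For $X\subseteq W$, let $e_X\in P^W$ have value $e$ on $X$ and value $o$ elsewhere. Assume that $\D\leq\mathbf P^W$ has the following properties.
\begin{enumerate}
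\item Some $m\in\Pol_3(\D)$ acts in each coordinate $w\in W$ by an operation that satisfies the Mal'cev identities on $\{o,e\}$.
\item There are $l,l',r\in\N$, a polynomial $f\in\Pol_{l+l'}(\D)$, and tuples $x_E\in D^l$, $y_E\in D^{l'}$ for $E\in\E$, such that for every $E\in\E$
\[ f(x_E,y_E)=e_E,\qquad f(x_{E'},y_E)=e_\emptyset\ \text{ for all but at most $r$ edges }E'. \]
\item $e_{\{w_0\}}\notin D$.
\end{enumerate}
Then $\A$ is inherently non-dualizable.
\end{lem}

\begin{proof}
Let $\B$ be a finite algebra containing $\A$. Then $\D$ is a subalgebra of a power of $\B$. For $w\in W^-$ put $d_w:=e_{\{w_0,w\}}$. If distinct $u,w\in W^-$ have a common neighbor $v$, possibly $v=w_0$, then (1) gives
\begin{equation}\label{eq:step}
d_w=m(d_u,e_{\{u,v\}},e_{\{v,w\}}).
\end{equation}
By (2), $D$ contains $e_\emptyset$ and all $e_E$, in particular $d_w$ for the neighbors $w$ of $w_0$. Since the honeycomb is connected, $D$ contains the infinite set $D_0:=\{d_w : w\in W^-\}$.

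Let $\varphi\colon\D\to\B$ be a homomorphism with kernel $\theta$. Call an edge $E$ \emph{bad} if $e_E\not\equiv_\theta e_\emptyset$, and \emph{good} otherwise. If $E$ is bad and $\varphi(x_{E'})=\varphi(x_E)$, then $f(x_{E'},y_E)\equiv_\theta e_E$, and so $f(x_{E'},y_E)\neq e_\emptyset$. Thus each value in $B^l$ equals $\varphi(x_E)$ for at most $r$ bad edges $E$. So there are at most $t:=r|B|^l$ bad edges.

The vertices $(i,j,\pm)$ with fixed $j$ form a \emph{row}, and those with fixed $i$ form a \emph{column}. Rows and columns induce connected subgraphs, and every row meets every column. At most $t$ rows and at most $t$ columns contain a bad edge. The union of the other rows and columns is connected by good edges, and it misses at most $t^2$ vertices of $W^-$.

If both edges in~\eqref{eq:step} are good, then $d_w\equiv_\theta m(d_u,e_\emptyset,e_\emptyset)=d_u$. Hence one $\theta$-class contains all but at most $t^2$ elements of $D_0$. At any given vertex, all but at most one of the $d_w$ agree with $e_{\{w_0\}}$. So Lemma~\ref{le:ghost} applies with $N=t^2$ and $g=e_{\{w_0\}}$.
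\end{proof}

Next we construct $\D$ from a corner that cannot be extended in either of its first two directions.

\begin{lem}\label{le:key}
Let $\C$ be a subalgebra of a finite power of a finite algebra $\A$. Let $k\geq2$, let $\alpha_1,\dots,\alpha_k\leq\alpha$ and $\delta$ be congruences of $\C$, and let $K$ be a Mal'cev set for $\alpha$. Assume that
\begin{enumerate}
\item some $(\alpha_1,\dots,\alpha_k)$-cube in $K$ is a $\delta$-corner, and
\item for $i\in\{1,2\}$, no $(\alpha_i,\alpha_1,\dots,\alpha_k)$-cube in $K$ is a $\delta$-corner.
\end{enumerate}
Then $\A$ is inherently non-dualizable.
\end{lem}

\begin{proof}
Put $T:=\{0,1\}^k$. Take a corner as in (1), defined by tuples $a_i^0\equiv_{\alpha_i}a_i^1$, and let $o$ be its value at $(0,\dots,0)$. Lemma~\ref{le:norm}, with $Z_i=\{a_i^0,a_i^1\}$ and base points $a_i^0$, gives a polynomial $f$ and an element $e\in K$ such that $e\not\equiv_\delta o$ and
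\[ \tilde e(s):=f(a_1^{s_1},\dots,a_k^{s_k})=\begin{cases}e&\text{if }s=\one,\\ o&\text{else.}\end{cases} \]
Let $\tilde o\in C^T$ be constant with value $o$. We will apply Lemma~\ref{le:honey} to $\mathbf P:=\C^T$ and its elements $\tilde o,\tilde e$. We identify $P^W$ with $C^{W\times T}$.

For $w\in W$ let $N[w]$ consist of $w$ and its three neighbors. For $u\in W^+$, $v\in W^-$ and $3\leq i\leq k$, define tuples over $C^{W\times T}$ by
\[ x_u(w,s):=\begin{cases}a_1^{s_1}&\text{if }w\in N[u],\\ a_1^0&\text{else,}\end{cases}\qquad
 y_v(w,s):=\begin{cases}a_2^{s_2}&\text{if }w\in N[v],\\ a_2^0&\text{else,}\end{cases} \]
and $z_i(w,s):=a_i^{s_i}$. Let $\D$ be generated by the entries of these tuples and the constant functions $W\times T\to C$. Every polynomial of $\C$ then acts on $\D$ as a polynomial. In particular, the Mal'cev polynomial of $K$ gives condition (1) of Lemma~\ref{le:honey}.

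Since the honeycomb is bipartite, $N[u]\cap N[v]$ equals $\{u,v\}$ if $u\in W^+$ and $v\in W^-$ are adjacent, and is empty otherwise. Moreover
\[ f(x_u,y_v,z_3,\dots,z_k)=\tilde e_{N[u]\cap N[v]}. \]
So condition (2) of Lemma~\ref{le:honey} holds with $x_{\{u,v\}}:=x_u$, $y_{\{u,v\}}:=y_v$ and $r=9$.

It remains to show that $g:=\tilde e_{\{w_0\}}$ is not in $D$. Suppose that
\[ g=p\bigl((x_u)_{u\in X_0},(y_v)_{v\in Y_0},z_3,\dots,z_k\bigr) \]
for a polynomial $p$ of $\C$ and finite sets $X_0\subseteq W^+$, $Y_0\subseteq W^-$. For $X\subseteq W^+$, $Y\subseteq W^-$ and $t=(t_3,\dots,t_k)\in\{0,1\}^{k-2}$ write
\[ p[X,Y,t]:=p\bigl((a_1^{\chi_X(u)})_{u\in X_0},(a_2^{\chi_Y(v)})_{v\in Y_0},a_3^{t_3},\dots,a_k^{t_k}\bigr), \]
where $\chi_X,\chi_Y$ are characteristic functions. Put $1X:=X$ and $0X:=\emptyset$. With $X_w:=N[w]\cap W^+$ and $Y_w:=N[w]\cap W^-$ we have
\begin{equation}\label{eq:g}
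g(w,s_1,s_2,t)=p[s_1X_w,s_2Y_w,t].
\end{equation}
All values $p[X,Y,t]$ are $\alpha$-related to $p[\emptyset,\emptyset,(0,\dots,0)]=o$. After replacing $p$ by $\eps p$, which preserves~\eqref{eq:g}, they all lie in $K$.

Apply Lemma~\ref{le:norm} to the $k$ arguments $X,Y,t_3,\dots,t_k$, with base points $\emptyset,\emptyset,0,\dots,0$. We obtain a polynomial $q$ with $q[X,Y,t]\in K$ and
\begin{equation}\label{eq:abs}
q[X,Y,t]=o\quad\text{if }X=\emptyset\text{ or }Y=\emptyset\text{ or }t\neq\one.
\end{equation}
Put $b(X,Y):=q[X,Y,\one]$. Since $g(w,s)=o$ for $s\neq\one$, part (2) of that lemma, applied to the equality relation, gives
\begin{equation}\label{eq:b}
b(X_w,Y_w)=g(w,\one)=\begin{cases}e&\text{if }w=w_0,\\ o&\text{else.}\end{cases}
\end{equation}
The cube $(s_1,s_2,t)\mapsto q[s_1X,s_2Y,t]$ shows that $b(X,Y)$ belongs to the set $M$ of Lemma~\ref{le:monoid}.

We claim that $b$ is additive in each argument modulo $\delta$. For disjoint $X,X'\subseteq W^+$, the two functions of $(s_0,s_1,s_2,t)$ given by
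\[ q[s_0X\cup s_1X',s_2Y,t]\quad\text{and}\quad q[s_0X,s_2Y,t]+q[s_1X',s_2Y,t] \]
are $(\alpha_1,\alpha_1,\dots,\alpha_k)$-cubes in $K$. By~\eqref{eq:abs} they agree off the top vertex. So (2) and Lemma~\ref{le:two} yield
\[ b(X\cup X',Y)\equiv_\delta b(X,Y)+b(X',Y). \]
The same argument with $(\alpha_2,\alpha_1,\dots,\alpha_k)$-cubes proves additivity in $Y$.

For an edge $E=\{u,v\}$ with $u\in W^+$, let $h(E):=b(\{u\},\{v\})/\delta$. Then $h$ maps $\E$ to the commutative monoid $M/\delta$. By~\eqref{eq:abs} it vanishes unless $u\in X_0$ and $v\in Y_0$, so it is finitely supported. For every vertex $w$, the pairs in $X_w\times Y_w$ are exactly the three edges at $w$. Hence
\[ \sum_{E\ni w}h(E)=b(X_w,Y_w)/\delta. \]
By~\eqref{eq:b} this is non-zero precisely for $w=w_0$, contrary to~\eqref{eq:count}. Thus $g\notin D$, and Lemma~\ref{le:honey} applies.
\end{proof}

Every finite $\bS\in\V(\A)$ has the form $\C/\kappa$ for a subalgebra $\C$ of a finite power of $\A$. For congruences above $\kappa$, the cubes of $\bS$ are the images of the cubes of $\C$. So term conditions between such congruences can be checked in either algebra.

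\begin{proof}[Proof of Theorem~\ref{th:gen}]
Write $\bS=\C/\delta$ with $\C$ as above, and write $\beta=\alpha/\delta$ and $[\beta,\beta]=\gamma/\delta$. Then $\TC(\alpha,\dots,\alpha;\delta)$ holds with $n+1$ entries for some $n$, and $\gamma$ is the least congruence $\eta\geq\delta$ with $\TC(\alpha,\alpha;\eta)$. By hypothesis there is a covering
\[ \delta\leq\rho\prec\sigma\leq\gamma\leq\alpha \]
whose type is not $\mathbf1$. If its type were $\mathbf3$, $\mathbf4$ or $\mathbf5$, then the polynomial $x_0\wedge\dots\wedge x_n$ from Lemma~\ref{le:tct}(3) would define an $(\alpha,\dots,\alpha)$-cube of dimension $n+1$ that is a $\delta$-corner. So the type is $\mathbf2$.

By Lemmas~\ref{le:body} and~\ref{le:corner}, there is a Mal'cev set $K$ for $\alpha$ and an $(\alpha,\alpha)$-cube in $K$ that is a $\delta$-corner. Let $k\geq2$ be the largest dimension of an $(\alpha,\dots,\alpha)$-cube in $K$ that is a $\delta$-corner. This exists, because a corner of dimension greater than $n$ would have a face of dimension $n+1$ that is a corner. Now Lemma~\ref{le:key} applies with $\alpha_1=\dots=\alpha_k=\alpha$.
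\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\beta'$ be a non-abelian supernilpotent congruence of an algebra in $\V(\A)$ that has a Taylor term. A failure of $\TC(\beta',\beta';0)$ involves finitely many elements, including the constants of the polynomial. They generate a finite subalgebra $\bS$, since $\V(\A)$ is locally finite. The restriction $\beta$ of $\beta'$ to $\bS$ is supernilpotent, and $[\beta,\beta]\neq0$. By Lemma~\ref{le:tct}(4), $[\beta,\beta]$ is not strongly solvable. So Theorem~\ref{th:gen} applies.
\end{proof}

In the modular case, Lemma~\ref{le:key} also restricts congruences that are not supernilpotent.

\begin{thm}\label{th:identity}
Let $\A$ be a finite algebra in a congruence modular variety that embeds into a dualizable algebra. Then
\[ [\alpha_1\vee\alpha_2,\alpha_1,\dots,\alpha_k]=[\alpha_1,\dots,\alpha_k] \]
for all $k\geq2$ and all congruences $\alpha_1,\dots,\alpha_k$ of a finite algebra $\bS\in\V(\A)$.
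\end{thm}

\begin{proof}
Write $\bS=\C/\kappa$ as above, and replace the $\alpha_i$ by their preimages in $\C$. Let $\delta$ and $\gamma$ be the preimages of the left and right hand sides. By~\eqref{eq:ineq}, $\delta\leq\gamma\leq\alpha_i$ for all $i$. Suppose that $\delta\prec\sigma\leq\gamma$ for some $\sigma$. No $(\alpha_1\vee\alpha_2,\alpha_1,\dots,\alpha_k)$-cube is a $\delta$-corner, which excludes the types $\mathbf3,\mathbf4,\mathbf5$ as before. By Lemma~\ref{le:tct}(4), the type is $\mathbf2$ and $U_0=U$. Lemma~\ref{le:corner} with $\alpha=1$ now gives hypothesis (1) of Lemma~\ref{le:key}, and hypothesis (2) holds by the choice of $\delta$. So $\A$ is inherently non-dualizable, a contradiction.
\end{proof}

\section{Supernilpotent and dualizable}\label{sec:dual}

We show that Theorem~\ref{th:main} fails without the Taylor term. Likewise, in Theorem~\ref{th:gen} it is not enough to assume $[\beta,\beta]\neq0$. Let $\G$ be the groupoid on the five-element set $\{0,1,2,a,b\}$ with
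\[ xy:=\begin{cases}2&\text{if }x=a,\ y=b,\\ 1&\text{if }x=a,\ y\neq b,\\ 0&\text{if }x\neq a.\end{cases} \]

\begin{thm}\label{th:five}
The total congruence of $\G$ is $2$-supernilpotent and non-abelian, and $\G$ is dualizable.
\end{thm}

We use the Duality Compactness Theorem of Willard and Z\'adori, applied to the alter ego whose relations are all subuniverses of $\A^n$. An \emph{evaluation} on $\Hom(\D,\A)$ is a map $h\mapsto h(x)$ with $x\in D$.

\begin{lem}[{\cite[2.2.11]{CD}}]\label{le:compact}
Let $\A$ be finite, and let $n\in\N$. Assume the following for every subalgebra $\D$ of a finite power of $\A$: if $\psi\colon\Hom(\D,\A)\to A$ agrees with some evaluation on each set of at most $n$ homomorphisms, then $\psi$ is an evaluation. Then $\A$ is dualizable.
\end{lem}

Fix $\D\leq\G^J$ with $J$ finite, and fix $\psi$ as in the lemma for $n=5$. For $H\subseteq\Hom(\D,\G)$ put
\[ D_H:=\{x\in D : h(x)=\psi(h)\text{ for all }h\in H\}. \]
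Thus $D_H\neq\emptyset$ whenever $|H|\leq5$. We say that a homomorphism $h$ \emph{separates} a non-empty proper subset $Y$ of $D_H$ if the blocks of $\ker(h|_{D_H})$ are $Y$ and $D_H\setminus Y$.

\begin{lem}\label{le:refine}
Let $|H|\leq2$. Assume that $D_H$ is partitioned so that every non-empty proper union of blocks is separated by some homomorphism. Then some block equals $D_{H'}$ for a set $H'$ with $|H'|\leq|H|+1$.
\end{lem}

\begin{proof}
Among the sets $D_{H'}$ with $H\subseteq H'$ and $|H'|\leq|H|+1$ that are unions of blocks, choose a minimal one. Suppose it is the disjoint union of two non-empty unions of blocks $Y_1,Y_2$. Let $h_i$ separate $Y_i$. Then $D_{H\cup\{h_i\}}$ is $Y_i$ or $D_H\setminus Y_i$, and by minimality it is the latter. So $D_{H'\cup\{h_1,h_2\}}=\emptyset$, although at most five homomorphisms are involved. Hence $D_{H'}$ is a single block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:five}]
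We have $0\cdot0=0\cdot b$ and $a\cdot0\neq a\cdot b$, so $\G$ is not abelian. From $(xy)z=0$ and $x(yz)=x\cdot 0$ it follows that every polynomial depends on at most two variables. So every $3$-dimensional cube is independent of one of its coordinates, and such a cube cannot violate the term condition. Thus $\G$ is $2$-supernilpotent.

For dualizability it suffices to find $H$ with $|H|\leq3$ such that $D_H$ is a singleton $\{x\}$. Indeed, then $D_{H\cup\{h\}}\neq\emptyset$ gives $\psi(h)=h(x)$ for every $h$.

Let $P:=\{xy : x,y\in D\}$. The characteristic function of any subset of $D\setminus P$ is a homomorphism to $\G$. So there is $H_1$ with $|H_1|=1$ such that $D_{H_1}$ is $P$ or $D\setminus P$. In the second case, Lemma~\ref{le:refine} applies to the partition into singletons, and we are done.

Assume $D_{H_1}=P$. For $z\in P$ let $\supp z:=\{j\in J : z(j)\neq0\}$. The elements of $P$ do not take the values $a,b$, and for $x,y\in D$
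\begin{equation}\label{eq:prod}
\supp(xy)=x^{-1}(a),\qquad (xy)^{-1}(2)=x^{-1}(a)\cap y^{-1}(b).
\end{equation}
Hence, for every family $\mathcal S$ of non-empty subsets of $J$, the map
\[ x\mapsto\begin{cases}a&\text{if }x^{-1}(a)\in\mathcal S,\\ 1&\text{if }x\in P\text{ and }\supp x\in\mathcal S,\\ 0&\text{else}\end{cases} \]
is a homomorphism. Partition $P$ according to supports. A union of blocks or its complement contains no element with empty support, so these maps separate all non-empty proper unions of blocks. Lemma~\ref{le:refine} gives $H_2$ and $I\subseteq J$ with $|H_2|\leq2$ and
\[ D_{H_2}=P_I:=\{z\in P : \supp z=I\}. \]
If $I=\emptyset$, this is a singleton. Otherwise, for a family $\mathcal T$ of non-empty subsets of $I$, define
\[ h(x):=\begin{cases}
a&\text{if }x^{-1}(a)=I,\\
b&\text{if }I\cap x^{-1}(b)\in\mathcal T,\\
2&\text{if }x\in P_I\text{ and }x^{-1}(2)\in\mathcal T,\\
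1&\text{if }x\in P_I\text{ and }x^{-1}(2)\notin\mathcal T,\\
0&\text{else.}\end{cases} \]
The cases are mutually exclusive. By~\eqref{eq:prod}, if $h(x)\neq a$, then $xy\in P\setminus P_I$ and $h(xy)=0$. If $h(x)=a$, then $xy\in P_I$, and $h(xy)=2$ exactly when $h(y)=b$. So $h$ is a homomorphism.

An element $z\in P_I$ is determined by $z^{-1}(2)$. Passing to complements as before, we see that these homomorphisms separate all non-empty proper subsets of $P_I$. A last application of Lemma~\ref{le:refine} gives the required singleton.
\end{proof}

\section{Non-dualizable without supernilpotence}\label{sec:converse}

Throughout this section, $E_1(w),E_2(w),E_3(w)$ are the edges at a vertex $w$ of the honeycomb, in some fixed order. We first answer~\cite[Problem 6.2]{BM} in the negative.

\begin{thm}\label{th:twelve}
Let $\A:=\langle\Z_2\times\Z_2\times\Z_3,+,g\rangle$, where
\[ g(x_1,x_2,x_3):=\begin{cases}(0,0,0)&\text{if }x_1=x_2=0,\\ (0,0,1)&\text{else.}\end{cases} \]
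Then $\A$ is nilpotent, and every supernilpotent congruence of every algebra in $\V(\A)$ is abelian. Nevertheless $\A$ is inherently non-dualizable.
\end{thm}

\begin{proof}
Let $\zeta$ be the kernel of the projection onto $\Z_2\times\Z_2$. Then $\A/\zeta$ is abelian. Every polynomial of $\A$ is the sum of a $\Z$-linear form and a function that depends only on the $\zeta$-classes of its arguments. So $\zeta$ is central, and $\A$ is nilpotent.

The members of $\V(\A)$ are expanded abelian groups that satisfy
\[ 6x=0,\qquad 3g(x)=0,\qquad g(x+2y)=g(x). \]
Let $\beta$ be an $n$-supernilpotent congruence of one of them, and let $x\equiv_\beta y$. For $c:=3(y-x)$ we have $c\equiv_\beta0$, $2c=0$ and $g(x+c)=g(y)$. The polynomial
\[ p(z_0,\dots,z_n):=\sum_{I\subseteq\{0,\dots,n\}}(-1)^{|I|}\,g\Bigl(x+\sum_{i\in I}z_i\Bigr) \]
vanishes if some $z_i$ is $0$. Supernilpotence gives $0=p(c,\dots,c)=2^n(g(x)-g(y))$, so $g(x)=g(y)$. Thus $g$ is constant on $\beta$-classes. On any product of $\beta$-classes, every polynomial therefore agrees with a $\Z$-linear form plus a constant. Hence $\beta$ is abelian.

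We now apply Lemma~\ref{le:honey} with $\mathbf P=\A$, $o=(0,0,0)$, $e=(0,0,1)$ and $m=x-y+z$. Let $Z$ be the group of finitely supported functions $h\colon\E\to\Z_2$ with $\sum_{E\ni w}h(E)=0$ for all $w\in W$. Let $D$ consist of all functions
\[ w\mapsto\bigl(h(E_1(w)),h(E_2(w)),t(w)\bigr), \]
where $h\in Z$, and $t\colon W\to\Z_3$ is finitely supported with $\sum_{w\in W^+}t(w)=\sum_{w\in W^-}t(w)$. Clearly $D$ is a subgroup of $A^W$, and $e_{\{w_0\}}\notin D$.

The support of $h\in Z$ is a finite union of vertex-disjoint cycles. The operation $g$ maps the displayed function to $e_X$, where $X$ is the vertex set of these cycles. Since $|X\cap W^+|=|X\cap W^-|$, we have $e_X\in D$. So $D$ is a subuniverse.

Each edge $E$ lies on two hexagons, which share only the two vertices of $E$. Let $x_E,y_E\in D$ be given by the characteristic functions of these hexagons and $t=0$. Put
\[ f(x,y):=g(x)+g(y)-g(x+y). \]
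Then $f(x,o)=f(o,y)=o$. At both vertices of $E$, the values of $x_E$ and $y_E$ are distinct non-zero elements of $\Z_2\times\Z_2\times\{0\}$. Hence $f(x_E,y_E)=e_E$. Moreover $f(x_{E'},y_E)=e_\emptyset$ unless $E'$ lies on one of the seven hexagons that meet the hexagon of $y_E$. So condition (2) of Lemma~\ref{le:honey} holds with $r=42$.
\end{proof}

A similar obstacle occurs in every finitely generated, residually large, congruence modular variety. For a finite algebra $\A$ in a congruence modular variety, the following are equivalent by~\cite[Theorems 10.14, 10.15]{FM} (see~\cite[Section 2.1]{KS:DAPT}):
\begin{enumerate}
\item[(R1)] $\V(\A)$ is residually small.
\item[(R2)] There is a finite bound on the size of the subdirectly irreducible algebras in $\V(\A)$.
\item[(R3)] If a subdirectly irreducible quotient of a subalgebra of $\A$ has an abelian monolith, then the centralizer of the monolith is abelian.
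\end{enumerate}

\begin{thm}\label{th:rl}
Let $\A$ be a finite algebra such that $\V(\A)$ is congruence modular and residually large. Then some quotient of a subalgebra of $\A^3$ is inherently non-dualizable.
\end{thm}

\begin{proof}
As (R3) fails, some subdirectly irreducible quotient $\bS$ of a subalgebra of $\A$ has an abelian monolith $\mu$ whose centralizer $\nu$ is non-abelian.

We first find a corner with $\mu$-related values. The covering $0\prec\mu$ is abelian, so by Lemma~\ref{le:tct}(4) it has type $\mathbf2$ and a minimal set $U=U_0$. Let $\eps,m$ be as in that lemma. Since $\mu\leq[\nu,\nu]$, Lemma~\ref{le:corner} with $\alpha=1$ gives a $(\nu,\nu)$-cube in $U$ that is a $0$-corner. Let $e'$ be its top value and $o'$ its other value. The relation
\[ R:=\{(\eps p(o'),\eps p(e')) : p\in\Pol_1(\bS)\} \]
on $U$ is reflexive and closed under $m$, hence an equivalence relation. The pairs $(x,y)$ with $(\eps p(x),\eps p(y))\in R$ for all $p\in\Pol_1(\bS)$ form a congruence. It contains $(o',e')$ and therefore $\mu$. So $\mu|_U\subseteq R$. Choose distinct $o,e\in U$ with $o\equiv_\mu e$. Composing the corner with a suitable $\eps p$, we get a polynomial $f$ and tuples $a^0\equiv_\nu a^1$, $b^0\equiv_\nu b^1$ with
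\begin{equation}\label{eq:and}
f(a^1,b^1)=e,\qquad f(a^0,b^0)=f(a^0,b^1)=f(a^1,b^0)=o.
\end{equation}

Next we form the analogue of a central product of three copies of $\bS$. Let $d$ be a difference term. By~\cite[5.5, 5.7, 5.8]{FM}, it has these properties:
\begin{itemize}
\item $d(x,x,y)=y$ for all $x,y$;
\item on each $\mu$-class, $d(x,y,z)=x-y+z$ for an abelian group structure;
\item $d$ is a homomorphism from $\{(x,y,z)\in S^3 : x\equiv_\mu y\equiv_\nu z\}$ to $\bS$.
\end{itemize}
We take $o$ as the zero of the group $o/\mu$. Let $\mathbf T\leq\bS^3$ consist of the triples whose entries lie in one $\nu$-class, and put
\[ \Delta:=\{(x,y)\in T^2 : x\equiv_\mu y,\ d(x_1,y_1,d(x_2,y_2,x_3))=y_3\}. \]
By the properties above, $\Delta$ is a reflexive subuniverse of $\mathbf T^2$. Since $d$ is a Mal'cev operation on $\mu$-classes, $\Delta$ is a congruence. Two triples over $o/\mu$ are $\Delta$-related if and only if they have the same sum. So the algebra $\mathbf P:=\mathbf T/\Delta$ has the two distinct elements
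\[ \tilde o:=(o,o,o)/\Delta,\qquad \tilde e:=(e,o,o)/\Delta=(o,e,o)/\Delta=(o,o,e)/\Delta, \]
and $d$ satisfies the Mal'cev identities on them.

We apply Lemma~\ref{le:honey} with $\mathbf P$ in the role of $\A$. Let $\mathbf H\leq\bS^\E$ consist of the functions that are constant outside a finite set and have all values in one $\nu$-class. Let $\D$ be the image of the homomorphism $\pi\colon\mathbf H\to\mathbf P^W$ given by
\[ \pi(h)(w):=\bigl(h(E_1(w)),h(E_2(w)),h(E_3(w))\bigr)/\Delta. \]
As $H$ contains the constants, $f$ induces a polynomial of $\D$. Let $x_E$ be the image under $\pi$ of the tuple over $H$ that equals $a^1$ at $E$ and $a^0$ elsewhere. Define $y_E$ likewise from $b^1,b^0$. By~\eqref{eq:and}, $f(x_E,y_E)=\tilde e_E$, and $f(x_{E'},y_E)=\tilde e_\emptyset$ for $E'\neq E$.

Finally suppose that $\pi(h)=\tilde e_{\{w_0\}}$. Then $h$ takes its values in $o/\mu$, and $\sum_{E\ni w}h(E)$ is non-zero precisely for $w=w_0$. The value $c$ that $h$ takes outside a finite set thus satisfies $3c=0$. So $h-c$ is finitely supported and has the same sum as $h$ at each vertex. This contradicts~\eqref{eq:count}. Hence $\mathbf P$ is inherently non-dualizable.
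\end{proof}

Together with the known positive results, this gives exact answers for whole varieties.

\begin{cor}\label{co:nil}
For a finite nilpotent algebra $\A$ in a congruence modular variety, the following are equivalent:
\begin{enumerate}
\item $\A$ is abelian.
\item Every finite algebra in $\V(\A)$ is dualizable.
\item Every quotient of a subalgebra of $\A^3$ embeds into a dualizable algebra.
\end{enumerate}
\end{cor}

\begin{proof}
Finite abelian algebras in congruence modular varieties are dualizable~\cite{Gi,KS:DAPT}, so (1) implies (2). Clearly (2) implies (3). If $\A$ is non-abelian, then it has a non-abelian subdirectly irreducible quotient, whose monolith is central by nilpotence. So (R3) fails, and (3) fails by Theorem~\ref{th:rl}.
\end{proof}

\begin{cor}\label{co:rs}
Let $\V$ be a finitely generated congruence modular variety in which every algebra has a one-element subalgebra. Then every finite member of $\V$ embeds into a dualizable algebra if and only if $\V$ is residually small and has a cube term.
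\end{cor}

\begin{proof}
Residual smallness is necessary by Theorem~\ref{th:rl}. A finite algebra in a congruence modular variety that has no cube term is inherently non-dualizable~\cite[Section 4]{Mo}, so a cube term is necessary too.

Conversely, assume both conditions, and let $\C\in\V$ be finite. By (R2) and local finiteness, $\V$ has only finitely many subdirectly irreducible algebras up to isomorphism, all of them finite. Let $\B$ be the product of these and $\C$. Each factor embeds into $\B$, so $\ISP(\B)=\V$.

By~\cite[Theorem 1.1]{KS:DAPT}, $\B$ is dualizable if it satisfies the split centralizer condition. This concerns a subalgebra $\B'\leq\B$ and a meet irreducible congruence $\delta$ of $\B'$ such that $\B'/\delta$ has an abelian monolith, with centralizer $\nu/\delta$. It requires congruences $\alpha,\beta$ with
\[ \beta\leq\delta,\quad \alpha\vee\beta=\nu,\quad [\alpha,\alpha]\leq\alpha\wedge\beta,\quad \B'/(\alpha\wedge\beta)\in\ISP(\B). \]
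By (R3) for $\B$, we may take $\alpha=\nu$ and $\beta=\delta$.
\end{proof}

\section{Problems}

Our results do not characterize the individual nilpotent algebras that are dualizable. Theorem~\ref{th:main} shows that an algebra satisfying its hypothesis does not even lie in the variety generated by a dualizable algebra. For this stronger conclusion, Theorem~\ref{th:twelve} does not rule out a converse.

\begin{pro}
Let $\A$ be a finite Mal'cev algebra such that all supernilpotent congruences in $\V(\A)$ are abelian. Is there a dualizable algebra $\B$ with $\A\in\V(\B)$?
\end{pro}

Theorem~\ref{th:gen} leaves the case of a strongly solvable commutator, where both outcomes occur. The groupoid of Section~\ref{sec:dual} is dualizable, while the nilpotent semigroups treated in~\cite{Ja} are inherently non-dualizable.

\begin{pro}
Let $\alpha$ be a supernilpotent congruence of a finite algebra $\A$, and assume that some $(\alpha,\alpha)$-cube is a $0$-corner. Must $\A$ be inherently non-dualizable?
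\end{pro}

\end{document}
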